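\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\let\le\leqslant
\let\ge\geqslant

\title{Optimal dependence on the degree in the polynomial Littlewood--Offord problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a multilinear polynomial of degree $d$ that has $r$ monomials of degree $d$ on pairwise disjoint sets of variables. We prove that $F$ vanishes at a uniformly random point of $\{-1,1\}^n$ with probability $O(2^{d/2}/\sqrt r)$, where the implied constant is absolute. This improves Grebennikov's bound $O(2^d\sqrt{d/r})$ and matches an example of Meka, O.\ Nguyen, and Vu. It determines the largest vanishing probability up to a constant factor for all $d$ and $r$. The proof combines noise stability estimates for decision lists of polynomials with a structure theorem for polynomials that vanish often.
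\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a uniformly random point of $\{-1,1\}^n$. Sharpening an estimate of Littlewood and Offord~\cite{LO}, Erd\H{o}s~\cite{Erdos} proved that a linear form with $r$ nonzero coefficients takes any given value at $\xi$ with probability $O(r^{-1/2})$. Versions of this theorem for higher degrees became important through the work of Costello, Tao, and Vu~\cite{CTV} and of Razborov and Viola~\cite{RV}. For a multilinear polynomial $F$ of degree $d$, the number of nonzero coefficients is replaced by $r(F)$, the largest number of degree-$d$ monomials of $F$ on pairwise disjoint sets of variables.

Meka, O.\ Nguyen, and Vu~\cite{MNV} bounded $\PP[F(\xi)=0]$ by $(\log r)^{O_d(1)}r^{-1/2}$, where $r=r(F)\ge 3$. Kwan and Sauermann~\cite{KS} removed the logarithm for $d=2$. It was removed for all $d$ in a recent paper of Grebennikov~\cite{G}, presenting an argument found by GPT-6 Pro, which shows that
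\begin{equation}\label{eq:known}
\PP[F(\xi)=0]=O\bigl(2^d\sqrt{d/r(F)}\bigr).
\end{equation}
As explained there, the proof of the Gotsman--Linial conjecture by OpenAI~\cite{OpenAI} gives a second route to this bound.

The exponent of $r(F)$ in \eqref{eq:known} is optimal, but the factor depending on $d$ is roughly the square of what the known examples require. The standard example, from~\cite{MNV}, is
\[
\sum_{i=1}^r\prod_{j=1}^d\frac{1+x_{i,j}}2 .
\]
At a random point this is a binomial random variable with variance at most $r/2^d$, so it takes some value with probability $\Omega(\min\{1,2^{d/2}/\sqrt r\})$. We show that no polynomial does better.

\begin{theorem}[Optimal pointwise anticoncentration]\label{thm:main}
There is an absolute constant $C$ such that every multilinear polynomial $F$ of degree $d\ge1$ with complex coefficients satisfies
\[
\PP[F(\xi)=0]\le \frac{C\,2^{d/2}}{\sqrt{r(F)}}\,.
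\]
\end{theorem}

Thus the supremum of $\PP[F(\xi)=0]$ over polynomials of degree $d$ with $r(F)=r$ is $\Theta(\min\{1,\sqrt{2^d/r}\})$, uniformly in $d$ and $r$. In particular, the number of disjoint monomials needed to force $\PP[F(\xi)=0]\le1/2$ has order exactly $2^d$, whereas \eqref{eq:known} requires order $d4^d$.

Following~\cite{KS,G}, let $s(F)$ be the least number of variables that can be set to values $\pm1$ so that $F$ becomes identically zero, with $s(F)=n+1$ if this is impossible. The next statement improves the bound $O(2^dd/\sqrt{s(F)})$ of \cite[Theorem 1.4]{G}.

\begin{corollary}\label{cor:robust}
In the setting of Theorem~\ref{thm:main}, $\PP[F(\xi)=0]\le C\sqrt{2d}\,2^{d/2}/\sqrt{s(F)}$.
\end{corollary}

\begin{remark}
We do not know whether the factor $\sqrt d$ in Corollary~\ref{cor:robust} is needed. We also do not prove a small-ball version of Theorem~\ref{thm:main}, since our argument depends on exact vanishing. We make no attempt to optimize $C$. The polynomial $\sum_{i\le r/2}\prod_{j\le d}(x_{i,j}-y_{i,j})$ shows, as $r\to\infty$ through even values, that $C\ge1/\sqrt\pi$ for each fixed $d$.
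\end{remark}

\subsection{Sensitivity of zero sets}
Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of finite sets, with the uniform measure. A function $P:\Omega\to\CC$ has \emph{degree at most $D$} if it is a sum of functions, each depending on at most $D$ coordinates. Write $x^{i\to z}$ for $x$ with its $i$th coordinate replaced by $z$, and put
\[
s_P(x)=\sum_{i=1}^n\PP_{z\in\Omega_i}\bigl[P(x^{i\to z})\ne0\bigr].
\]
We will repeatedly use the following tail bound.

\begin{theorem}\label{thm:tail}
If $P:\Omega\to\CC$ has degree at most $D$, where $D\ge1$, then for every $m>0$,
\[
\PP[P(x)=0\text{ and }s_P(x)\ge m]=O(D/\sqrt m).
\]
Consequently, if $0\le g\le\min\{s_P,m\}$ on the zero set of $P$, then $\EE[\one_{P=0}\,g]=O(D\sqrt m)$.
\end{theorem}

Tail bounds of this shape for polynomial threshold functions on the cube, with a factor $(\log n)^{O_D(1)}$ in place of $D$, appear in~\cite{CSTVZ,TV}.

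\subsection{Proof ideas}
Regard each of the $r$ disjoint monomials as a single coordinate, called a block. Whatever the other variables are, some value of the block makes $F$ nonzero. So $s_F\ge r/2^d$ everywhere, and Theorem~\ref{thm:tail} gives the bound $O(d\,2^{d/2}/\sqrt r)$. Most of the paper is devoted to removing the factor $d$. This factor cannot be removed from Theorem~\ref{thm:tail} itself, as a product of $D$ parallel linear forms shows.

The idea is that a block with very few nonzero points uses up nearly all of the degree of $F$. If a monomial has many variables in a block and $k$ variables outside it, then the block should have about $2^k$ nonzero points. We look for a restriction of $F$ that has degree $k+1$ as a function of the surviving blocks, and in which the sensitivity is about $2^kr/2^d$. Theorem~\ref{thm:tail} then loses only a factor $(k+1)2^{-k/2}$, which is summable.

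Two lemmas make such a restriction possible. The first (Lemma~\ref{lem:local}) says that if $F$ vanishes often, then each monomial is nearly a clique in a sparse graph. The second (Lemma~\ref{lem:macro}) says that fixing all but a constant fraction of the blocks confines the nonzero points of a block to a short list. We can then fix a tenth of each remaining block and keep only those blocks that are consistent with their lists. So few blocks are kept that they are rarely adjacent in the graph, yet only a constant factor is lost in the sensitivity.

\section{The key lemmas}

We identify a monomial with its set of variables. A monomial of $F$ is \emph{maximal} if no other monomial of $F$ contains it. A \emph{$B$-fibre} is a set of points obtained by fixing all coordinates outside $B$. If $B$ is a maximal monomial, then its coefficient is unchanged by fixing other variables, so $F$ is nonzero somewhere in every $B$-fibre. We also use the standard fact that a nonzero multilinear polynomial of degree at most $D$ is nonzero on at least a $2^{-D}$ fraction of the cube. Throughout, $x$ is a uniformly random point, and to \emph{resample} a set of coordinates is to replace them by independent uniform values.

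\subsection{Decision lists under small noise}
A \emph{decision list of degree at most $D$} is a map $\phi(x)=\min\{a:P_a(x)\ne0\}$, where $P_1,P_2,\dots$ is a finite sequence of functions of degree at most $D$. We always append the constant function $1$ to the sequence. Our starting point is the key lemma of~\cite{G}, in the following form.

\begin{lemma}[{\cite[Lemma 2.1]{G}}]\label{lem:G}
Let $f:\{-1,1\}^n\to[-1,1]$ be a quotient of two real polynomials of degree at most $D$, where the denominator has no zeros on the cube. Then $\sum_{S}\sqrt{|S|}\,\hat f(S)^2=O(D)$.
\end{lemma}

\begin{lemma}\label{lem:noise}
Let $\phi$ be a decision list of degree at most $D$ on $\Omega$. Let $X\subseteq[n]$ be a random set, independent of $x$, with $\PP[i\in X]\le\tau$ for all $i$. If $x'$ is obtained from $x$ by resampling $X$, then $\PP[\phi(x)\ne\phi(x')]=O(D\sqrt\tau)$.
\end{lemma}

\begin{proof}
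Choose two independent uniform values for each coordinate, and condition on them. Selecting one of the two values in each coordinate identifies the resulting points with a cube, on which the $P_a$ are polynomials of degree at most $D$. Resampling $X$ becomes flipping $X$. So it suffices to treat flips on the cube.

For signs $\varepsilon_a$, the function $f(x)=\varepsilon_{\phi(x)}$ is the limit as $\eta\downarrow0$ of
$\sum_a\varepsilon_a\eta^a|P_a|^2\big/\sum_a\eta^a|P_a|^2$.
By Lemma~\ref{lem:G},
\[
\EE(f(x)-f(x'))^2\le4\sum_S\min\{1,\tau|S|\}\hat f(S)^2\le4\sqrt\tau\sum_S\sqrt{|S|}\,\hat f(S)^2=O(D\sqrt\tau).
\]
The average of the left-hand side over independent random signs is $2\PP[\phi(x)\ne\phi(x')]$.
\end{proof}

The next proof uses a randomly ordered list to sample from a set in a stable way, as in min-wise hashing~\cite{Broder}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:tail}}]
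We may assume $m\ge1$. Put $\tau=1/m$, and obtain $x'$ by resampling each coordinate independently with probability $\tau$. Order the pairs $(i,z)$ by independent exponential variables of rates $1/|\Omega_i|$, and let $\phi(x)$ be the first pair with $P(x^{i\to z})\ne0$. For each order, this is a decision list of degree at most $D$. Put
\[
\alpha(x)=\PP[\phi(x')\ne\phi(x)\mid x],\qquad \beta(x)=\PP[P(x')\ne0\mid x].
\]
Fix $x$ with $P(x)=0$ and $s=s_P(x)\ge m$, and call $(i,z)$ \emph{sensitive} if $P(x^{i\to z})\ne0$. Each sensitive pair equals $\phi(x)$ with probability $1/(s|\Omega_i|)$. Let $N$ count the coordinates $i$ for which $(i,x_i')$ is sensitive. Then
\[
\EE\bigl[N\one_{P(x')\ne0}\bigr]=\sum_{(i,z)\text{ sensitive}}\frac{\tau}{|\Omega_i|}\,\PP\bigl[P((x')^{i\to z})\ne0\bigr]\ge\tau s\,(1-\alpha(x)).
\]
Since $N$ is a sum of independent indicators with mean $\tau s\ge1$, we have $\EE N^2\le2(\tau s)^2$. By Cauchy--Schwarz, $(1-\alpha(x))^2\le2\beta(x)$, so $2\alpha(x)+2\beta(x)\ge1$. The probability we want is therefore at most
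\[
2\PP[\phi(x)\ne\phi(x')]+2\PP[P(x)=0,\ P(x')\ne0],
\]
which is $O(D\sqrt\tau)$ by Lemma~\ref{lem:noise}. The second assertion follows by integrating the first over $(0,m]$.
\end{proof}

\begin{corollary}\label{cor:crude}
If a multilinear polynomial $P$ of degree at most $D$ has $m$ disjoint nonempty maximal monomials, each of size at most $b$, then $\PP[P=0]=O(D\sqrt{2^b/m})$.
\end{corollary}

\begin{proof}
Treat each of these monomials as one coordinate. Then $s_P\ge m2^{-b}$ everywhere.
\end{proof}

The following degree reduction is standard; compare~\cite{RV}.

\begin{lemma}\label{lem:tree}
Let $P$ be a multilinear polynomial of degree at most $t$, and let $m\ge1$ be an integer. There is a decision tree of depth at most $t^2m$ such that at each leaf either $P$ is identically zero or $\PP[P=0\mid\text{leaf}]=O(t\sqrt{2^t/m})$.
\end{lemma}

\begin{proof}
While the current restriction is nonconstant, take an inclusion-maximal family of disjoint monomials of largest degree. If it has at least $m$ members, stop and apply Corollary~\ref{cor:crude}. Otherwise query all of its variables, which lowers the degree.
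\end{proof}

\subsection{Decision lists under constant noise}
Lemma~\ref{lem:noise} is useful only when $\tau\ll D^{-2}$. The next lemma gives weaker information at a constant noise rate. Its proof combines a dimension count in the style of Smolensky~\cite{Smolensky} with the eigenfunction method for codes of Friedman and Tillich~\cite{FT} and Navon and Samorodnitsky~\cite{NS}.

\begin{lemma}\label{lem:macro}
There are absolute constants $m\in\mathbb N$ and $c>0$ such that the following holds for all large $d$, with $\delta=2^{-d/20}$. Let $\phi$ be a decision list of degree at most $d$ on $\{-1,1\}^n$, let $X_1,\dots,X_m\subseteq[n]$ be disjoint, and let $E\subseteq\{-1,1\}^n$. Suppose that, for all $a$ and $i$, the set $E_a=E\cap\phi^{-1}(a)$ has density at most $\delta$ in every $X_i$-fibre. Then $\PP[E]\le e^{-cd}$.
\end{lemma}

\begin{proof}
Put $N=\lfloor d/(160\log_2(100m))\rfloor$, and choose $m\ge6$ so that $N\sqrt m\ge4d$ for all large $d$. Let $X=X_1\cup\dots\cup X_m$.

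Write $T^Y_\rho$ for the noise operator with correlation $\rho\in[0,1]$ on the coordinates in $Y$. The small-set expansion theorem \cite[Section 9.5]{ODonnell} says that $\langle\one_A,T_\rho\one_A\rangle\le\PP[A]^{2/(1+\rho)}$ for every subset $A$ of a cube. By the AM--GM inequality for the eigenvalues, $T^X_\rho\preceq\frac1m\sum_iT^{X_i}_{\rho^m}$. Applying small-set expansion in each $X_i$-fibre gives
\begin{equation}\label{eq:stay}
\langle\one_{E_a},T^X_\rho\one_{E_a}\rangle\le\delta^{(1-\rho^m)/2}\,\PP[E_a].
\end{equation}

Give the variables in $X$ independent uniform labels from $[mN]$. For $J\subseteq[mN]$, let $x^J$ be $x$ with all variables whose labels lie in $J$ flipped. We regard the sets $J$ as the points of a cube of dimension $mN$, on which the $P_a$ defining $\phi$ still have degree at most $d$. Form a graph on $E'=\{J:x^J\in E\}$ by joining $J\ne J'$ if $|J\triangle J'|\le3N$ and $\phi(x^J)=\phi(x^{J'})$.

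If $|J\triangle J'|=j\le3N$, then $x^J$ and $x^{J'}$ have correlation $\rho=1-2j/(mN)$ on $X$, and $1-\rho^m\ge1-e^{-2j/N}\ge j/(4N)$. By \eqref{eq:stay}, $JJ'$ is an edge with probability at most $\delta^{j/(8N)}\PP[E]\le(100m)^{-j}\PP[E]$. Therefore
\begin{equation}\label{eq:graph}
\EE|E'|=2^{mN}\PP[E],\qquad \EE\sum_{J\in E'}(1+\deg J)\le e^{N/100}2^{mN}\PP[E].
\end{equation}

We claim that every independent set $I$ has size at most $e^{-N/8}2^{mN}$. Let $V_k$ be the space of polynomials of degree at most $k$ on the $mN$-cube, and put $k=(mN-N\sqrt m)/2$. Each set $I_a=\{J\in I:\phi(x^J)=a\}$ has minimum distance greater than $3N$. We first show that every function on $I_a$ is the restriction of a member of $V_k$.

Let $A$ be the adjacency operator of the cube. Write the cube as a product of $N$ cubes of dimension $m$. On each factor take the function equal to $\sqrt m$ at the origin, to $1$ at its neighbours, and to $0$ elsewhere, and let $\psi$ be the product of these functions. Then $\psi$ is supported within distance $N$ of the origin, and $\langle A\psi,\psi\rangle=N\sqrt m\,\|\psi\|^2$. Suppose that $g\ne0$ is supported on $I_a$ and orthogonal to $V_k$. The translates of $\psi$ centred at points of $I_a$ have disjoint and nonadjacent supports. So the convolution $g*\psi$ is nonzero and has Rayleigh quotient $N\sqrt m$. But $g*\psi$ is orthogonal to $V_k$, and all eigenvalues of $A$ on $V_k^\perp$ are less than $mN-2k=N\sqrt m$. Hence no such $g$ exists.

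For $J\in I_a$, choose $h_J\in V_k$ that equals $1$ at $J$ and vanishes on the rest of $I_a$. The function $P_ah_J\in V_{k+d}$ is nonzero at $J$, and it vanishes on the rest of $I_a$ and on every $I_{a'}$ with $a'>a$. These functions are therefore linearly independent. Since $k+d\le mN/2-N\sqrt m/4$, Hoeffding's inequality gives $|I|\le\dim V_{k+d}\le e^{-N/8}2^{mN}$, as claimed.

By Tur\'an's theorem, $|E'|^2\le e^{-N/8}2^{mN}\sum_{J\in E'}(1+\deg J)$. Taking expectations and using \eqref{eq:graph} yields $\PP[E]\le e^{N/100-N/8}$.
\end{proof}

\subsection{The structure of polynomials that vanish often}
From now on $d$ is large, and $o(1)$ refers to $d\to\infty$, uniformly in all other data. Put
\[
q=2^d,\qquad t=\lceil\sqrt d\rceil,\qquad M=4^t,\qquad \lambda=r/q,
\]
where $r$ is a positive integer. Note that $2^t$ exceeds every fixed power of $d$, while $d^{t}=q^{o(1)}$.

\begin{lemma}\label{lem:family}
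Let $F$ be a multilinear polynomial of degree at most $d$, and let $\mc F$ be a sequence of at least $rM/d^3$ maximal monomials of $F$, all of the same size. Suppose that
\begin{enumerate}
\item[(i)] each variable lies in at most $M$ members of $\mc F$;
\item[(ii)] whenever $j\in B\in\mc F$, there is a set $\Pi(B,j)\subseteq B$ of size $t$ that is disjoint from all earlier members containing $j$.
\end{enumerate}
Then $\PP[F=0]<\lambda^{-1/2}$.
\end{lemma}

\begin{proof}
Suppose that $p=\PP[F=0]\ge\lambda^{-1/2}$, so that $\lambda\ge1$. Let $b\ge t$ be the size of the members, and put $\mu=2^{-b}|\mc F|\ge\lambda M/d^3$.

Choose an auxiliary uniform point $y$, whose randomness is included in all probabilities below. For $B\in\mc F$, order $\{-1,1\}^B$ by distance from $y_B$, and let $\phi_B(x)$ be the first $u$ with $F(u,x_{B^c})\ne0$. Given $y$, this is a decision list that does not depend on $x_B$. Let $Z_B$ be the event that $F(y_B,x_{B^c})=0$, or equivalently that $\phi_B(x)\ne y_B$. For each $u\ne y_B$, fix a neighbour $w(u)$ that is closer to $y_B$. Let $E_B$ be the event that $Z_B$ holds and $x_B=w(\phi_B(x))$. Then $\PP[E_B]=2^{-b}p$, and $E_B$ contains at most one point of each $B$-fibre. If $x\in E_B$, then $F(x)=0$, and flipping a suitable variable of $B$ makes $F$ nonzero.

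If $x'$ is obtained by resampling a set $X$ disjoint from $B$, then for every event $\mc U$,
\begin{equation}\label{eq:swap}
\PP[x\in E_B\cap\mc U]\le\PP[x'\in E_B,\ x\in\mc U]+2^{-b}\,\PP[x\in Z_B,\ \phi_B(x')\ne\phi_B(x)].
\end{equation}
We use this to bound two kinds of overlap between the events $E_B$.

First, let $N(x)$ be the number of $B$ with $x\in E_B$. Fix $B$, and sample $h=\lceil2^b/d^6\rceil$ independent uniform members. Discard those that meet $B$. Let $X$ be the union of the remaining members $B'$, and $\mc U$ the union of their events $E_{B'}$. Given $x'$, the vector $x_X$ is uniform, so the first term on the right of \eqref{eq:swap} is at most $h2^{-b}\PP[E_B]=o(2^{-b}p)$. Each variable lies in $X$ with probability at most $hM/|\mc F|\le2/(d^3\lambda)$, so the second term is also $o(2^{-b}p)$, by Lemma~\ref{lem:noise}. At most $dM$ members meet $B$. Hence, if $N(x)>2d^6\mu\ge dM+|\mc F|/h$, then $x\in\mc U$ with probability at least $1/2$ over the sample. Thus
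\begin{equation}\label{eq:overlap1}
\PP[x\in E_B,\ N(x)>2d^6\mu]=o(2^{-b}p).
\end{equation}

Second, let $\nu_B(x)$ count the members $B'$ that come after $B$, meet $B$, and satisfy $x\in E_{B'}$. Let $Y_B$ be the union of the members meeting $B$, with $B$ removed. Let $\hat x$ be obtained from $x$ by resampling $Y_B$, and put $\eta_B=\PP[x\in Z_B,\ \hat x\notin Z_B]$. Since $y$ is uniform, $\eta_B=\PP[F(x)=0,\ F(\hat x)\ne0]$. Each variable lies in $Y_B$ for at most $dM^2$ members $B$. By Lemma~\ref{lem:noise}, the average of $\eta_B$ over $B$ is therefore $O(d^3\sqrt{M/r})=o(p/M)$.

Fix $j\in B$. The sets $\Pi(B',j)$, for later members $B'\ni j$, are at most $M$ disjoint subsets of $Y_B$. Let $c(x)\le M$ be the sum, over these sets, of the probability that resampling the set changes $\phi_B(x)$. By Lemma~\ref{lem:noise} with $\tau=1/M$, the average of $c$ over any $Y_B$-fibre is $O(d\sqrt M)$. As $x$ and $\hat x$ are independent given their fibre,
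\[
\EE[\one_{Z_B}(x)c(x)]\le\EE[\one_{Z_B}(\hat x)c(x)]+M\eta_B=O(d2^tp)+M\eta_B.
\]
Now apply \eqref{eq:swap} with $X=\Pi(B',j)$ and $\mc U=E_{B'}$. The first term on the right is at most $2^{-t}\PP[E_B]$. Summing over $B'$, $j$ and $B$, we obtain
\begin{equation}\label{eq:overlap2}
\sum_B\EE[\one_{E_B}\nu_B]=O(d^22^t\mu p).
\end{equation}

Let $N'(x)$ count the members $B$ for which $x\in E_B$, $N(x)\le2d^6\mu$ and $\nu_B(x)\le d^32^t$. Then $N'\le2d^6\mu$, and \eqref{eq:overlap1} and \eqref{eq:overlap2} give $\EE N'\ge\mu p/2$. Each counted member contains a variable whose flip makes $F$ nonzero. By considering the earliest counted member containing a given variable, we see that each variable lies in at most $1+d^32^t$ counted members. So $s_F\ge N'/(4d^32^t)$. Theorem~\ref{thm:tail} gives $\EE N'=O(d\sqrt{d^92^t\mu})$, whence $p=O(d^72^{-t/2}\lambda^{-1/2})$. This is a contradiction.
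\end{proof}

\begin{lemma}\label{lem:local}
Let $F$ be a multilinear polynomial of degree at most $d$ with $\PP[F=0]\ge\lambda^{-1/2}$. One can fix at most $r/d$ variables, without decreasing the vanishing probability, so that the resulting polynomial has the following property:
\begin{quote}
$(*)$ There is a graph on the variables, of maximum degree at most $d^3M^2$, such that every monomial has fewer than $t$ variables outside some clique.
\end{quote}
\end{lemma}

\begin{proof}
Start with the empty graph, and call a set \emph{covered} if it has fewer than $t$ variables outside some clique. Subsets of covered sets are covered. We perform rounds $b=d,d-1,\dots,t$, ensuring that after round $b$ all monomials of size at least $b$ are covered.

At the start of round $b$, every uncovered monomial of size $b$ is maximal. Add such monomials to a sequence $\mc F$, one at a time, for as long as conditions (i) and (ii) of Lemma~\ref{lem:family} can be maintained. That lemma gives $|\mc F|<rM/d^3$. So fewer than $r/d^2$ variables lie in $M$ members. Fix these variables to values that do not decrease the vanishing probability. For each variable $j$, turn the union of the members containing $j$ into a clique. This increases the maximum degree by at most $(dM)^2$.

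Let $B$ be a monomial of the new polynomial with $|B|\ge b$. If $B$ is contained in an old monomial of size greater than $b$, then it is covered. Otherwise it is an old monomial of size $b$ that avoids the fixed variables. Then either it was already covered, or appending it to $\mc F$ would violate (ii) for some $j\in B$. In the latter case it is covered by the new clique associated with $j$.
\end{proof}

\section{Proofs of the main results}

Let $K$ be the supremum of $\PP[F=0]\sqrt{r(F)/q}$ over all multilinear polynomials $F$ of degree $d$. By Corollary~\ref{cor:crude}, $K=O(d)$. In particular $K$ is finite, and it suffices to bound $K$ for large $d$.

\begin{proposition}\label{prop:main}
Let $F$ be a multilinear polynomial of degree $d$ that satisfies $(*)$. Suppose that its variables are partitioned into $r$ blocks of size $d$, each of which is a monomial of $F$. If $p=\PP[F=0]\ge\lambda^{-1/2}$, then $p\sqrt\lambda\le O(1)+K/4$.
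\end{proposition}

\begin{proof}
Write $Z$ for the event $F(x)=0$. We will use that $r\ge q$ and $p\ge\sqrt{q/r}$.

\textbf{Step 1: exploring a block.}
Split each block $S$ into a \emph{head} $H_S$ of size $\ell=\lceil d/10\rceil$ and a \emph{tail} $T_S$. A \emph{cell} of $S$ is a pair $\sigma=(U,u)$, where $U\subseteq T_S$ has size $t$ and $u\in\{-1,1\}^{S\setminus U}$. We call $U$ its \emph{direction} and $u|_{H_S}$ its \emph{head value}. Its \emph{amplitude} $a_\sigma$ is the coefficient of $\prod_{j\in U}x_j$ after setting $x_{S\setminus U}=u$ in $F$. This is a polynomial in the variables outside $S$. If $a_\sigma(x)\ne0$, then the subcube $\{u\}\times\{-1,1\}^U$ of the $S$-fibre through $x$ contains a point where $F\ne0$. Distinct cells with the same direction give disjoint subcubes.

We define a decision tree $\mc T_S$ on the variables outside $S$. It first queries all neighbours of $S$ in the graph from $(*)$. After this, all amplitudes have degree less than $t$, because the clique associated with a monomial containing $U$ must meet $U$.

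Put $Q=d^{4t}$. The tree now makes a series of \emph{attempts}. In each, it chooses a cell that is not yet approved and whose amplitude is not identically zero at the current node. It runs the tree of Lemma~\ref{lem:tree} for this amplitude, with parameter $Q$, and \emph{approves} the cell if the amplitude is still not identically zero. It stops as soon as one of the following holds, and the leaf is named after the first that applies.
\begin{itemize}
\item \emph{Wide:} $2^t$ cells with a common direction have been approved.
\item \emph{Narrow:} every unapproved cell has identically zero amplitude.
\item \emph{Aborted:} $Q$ attempts have been made.
\end{itemize}
The depth of $\mc T_S$ is $q^{o(1)}$, and at most $R=(2d)^t$ cells are approved. Each attempt ends in approval with conditional probability at least $2^{-t}$, so the expected number of attempts is at most $2^tR=o(Q)$. An amplitude vanishes with conditional probability $O(t\sqrt{2^t/Q})=o(1/R)$ at the moment when its cell is approved. Hence
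\begin{equation}\label{eq:explore}
\PP[\mc T_S\text{ aborts}]=o(1),\qquad \PP[a_\sigma(x)=0\text{ for some approved }\sigma]=o(1).
\end{equation}

At a narrow leaf some cell is approved, since $S$ is a maximal monomial. Define $0\le k_S<t$ so that the largest number of approved cells with a common direction lies in $[2^{k_S},2^{k_S+1})$. Let $\Sigma_S$ be a set of $2^{k_S}$ approved cells with a common direction. At all other leaves, put $\Sigma_S=\emptyset$. The restriction of $F$ to a narrow leaf has the following property:
\begin{equation}\label{eq:degree}
\text{a monomial with at least $t$ variables in $T_S$ has at most $k_S$ variables outside $S$.}
\end{equation}
Indeed, suppose that the monomial contains a $t$-set $U\subseteq T_S$, and let $J$ be its part outside $S$. The coefficient of $\prod_{j\in U\cup J}x_j$, viewed as a polynomial in $x_{S\setminus U}$, is nonzero and has degree at most $d-t-|J|$. So it is nonzero at $2^{|J|}$ or more points $u$. All the corresponding cells $(U,u)$ are approved, and so $|J|\le k_S$.

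\textbf{Step 2: most blocks are good on $Z$.}
Take $m$ and $\delta$ from Lemma~\ref{lem:macro}, and put $L=10^4m^2$. Give the blocks independent uniform colours from $[L]$. Probabilities now include this colouring. Except with probability $o(p)$, every colour is used at least $r/(2L)$ times.

Call a cell $\sigma$ of $S$ \emph{likely} if the conditional probability that $\sigma\in\Sigma_S$ exceeds $\delta$, given the colouring and the variables in all blocks whose colour differs from that of $S$. There are at most $2^t/\delta$ likely cells. Say that $S$ \emph{passes} if $x_{H_S}$ is the head value of a likely cell. Given the variables of the other colours, the blocks of any one colour pass independently, each with probability at most $2^{t-\ell}/\delta\le q^{-1/20+o(1)}$.

Call $S$ \emph{good} if the following hold.
\begin{enumerate}
\item[(a)] The tree $\mc T_S$ ends at a narrow leaf.
\item[(b)] We have $a_\sigma(x)\ne0$ for every approved cell $\sigma$.
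\item[(c)] The tree $\mc T_S$ queries no variable in a passing block of the same colour as $S$.
\item[(d)] At least half of the cells in $\Sigma_S$ are likely.
\end{enumerate}
These conditions do not depend on $x_S$. We claim that
\begin{equation}\label{eq:good}
\frac1r\sum_S\PP[Z\text{ and $S$ is good}]\ge(1-o(1))p-\frac{K}{20\sqrt\lambda}\,.
\end{equation}

We first bound the failure probabilities without reference to $Z$. Condition on the variables of the other colours, and reveal the head of each block of the colour of $S$ when $\mc T_S$ first touches it. There are $q^{o(1)}$ such blocks, so (c) fails with probability $o(1)$.

For (d), fix the colours of all blocks other than $S$, and let $X_i$ be the union of those of colour $i$. Say that $\sigma$ is \emph{$i$-rare at $x$} if $\sigma\in\Sigma_S$ at $x$ and the event $\{\sigma\in\Sigma_S\}$ has density at most $\delta$ in the $X_i$-fibre through $x$. If $S$ receives colour $i$, these are exactly the cells of $\Sigma_S$ that are not likely.

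Fix $m$ colours, and let $\phi$ be the decision list formed by the amplitudes of all cells of $S$, in uniformly random order. For each order, Lemma~\ref{lem:macro} applies to the set of $x$ at which $\phi(x)$ is $i$-rare for all $m$ chosen colours. This set therefore has measure at most $e^{-cd}$. If (a) and (b) hold at $x$, then at most $R$ amplitudes are nonzero at $x$, and each cell in $\Sigma_S$ equals $\phi(x)$ with probability at least $1/R$. By \eqref{eq:explore}, the probability that some cell is $i$-rare for $m$ or more colours is at most $\binom LmRe^{-cd}+o(1)=o(1)$. The colour of $S$ is uniform and independent of everything just considered. So the expected fraction of $\Sigma_S$ that is not likely is at most $m/L+o(1)$, and (d) fails with probability at most $2m/L+o(1)$.

We now transfer these estimates to $Z$. Fix a colouring in which every colour is used at least $r/(2L)$ times, and reveal all blocks whose colour differs from that of $S$. Run $\mc T_S$, revealing also the heads of the blocks it touches. Then, for each approved amplitude in turn, run the tree of Lemma~\ref{lem:tree} with parameter $\lceil r/\sqrt q\rceil$. After the initial reveal, this process queries at most $rq^{-1/2+o(1)}$ variables. At each final leaf, at least $r/(4L)$ blocks are therefore untouched, and the definition of $K$ gives
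\[
\PP[Z\mid\text{leaf}]\le K\sqrt{4L/\lambda}.
\]
Let $\mc E$ be the event that $\mc T_S$ aborts, or (c) or (d) fails, or an approved amplitude is identically zero at the final leaf. This event is determined by the final leaf. Averaging over the colouring, the estimates above give
\[
\PP[Z\cap\mc E]\le K\sqrt{4L/\lambda}\,\bigl(2m/L+o(1)\bigr)+o(p)\le\frac K{20\sqrt\lambda}+o(p).
\]
By Lemma~\ref{lem:tree}, the probability that (b) fails but $\mc E$ does not occur is at most $q^{1/4+o(1)}r^{-1/2}+o(p)=o(p)$.

It remains to account for the blocks that satisfy (b) and end at a wide leaf. Let $W(x)$ be their number. With the blocks as coordinates, $s_F\ge2^tW/q$. Since $W\le r$, Theorem~\ref{thm:tail} gives $\EE[\one_ZW]/r=O(d/\sqrt{2^t\lambda})=o(p)$. This proves \eqref{eq:good}.

\textbf{Step 3: a lower bound for the number of active cells.}
For $i\in[L]$ and $0\le k<t$, call $S$ \emph{$(i,k)$-free} if it has colour $i$, passes, satisfies (a) and (c), and has $k_S=k$. Let $N_{i,k}$ count the pairs $(S,\sigma)$ such that $S$ is $(i,k)$-free and $\sigma\in\Sigma_S$ has head value $x_{H_S}$. Call such a pair \emph{active} if $a_\sigma(x)\ne0$, and let $G_{i,k}$ count the active pairs. Put $w=2^{d-\ell}$. Since $\Sigma_S$ does not depend on $x_S$,
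\begin{equation}\label{eq:N}
\EE N_{i,k}\le2^k2^{-\ell}r=2^kw\lambda.
\end{equation}

If $S$ is good, let $h_S$ be the fraction of cells in $\Sigma_S$ that are likely and have head value $x_{H_S}$. Otherwise put $h_S=0$. Then $\sum_Sh_S\le\sum_{i,k}2^{-k}G_{i,k}$. For good $S$, the average of $h_S$ over $x_{H_S}$ is at least $2^{-\ell-1}$. Hence
\[
\EE[\one_Zh_S]\ge2^{-\ell-1}\PP[Z\text{ and $S$ is good}]-\iota_S,
\]
where $\iota_S$ is the probability that resampling $H_S$ changes $\one_Z$. Lemma~\ref{lem:noise} gives $\sum_S\iota_S=O(d\sqrt r)=o(w\lambda p)$. By \eqref{eq:good},
\begin{equation}\label{eq:lower}
\sum_{i,k}2^{-k}\,\EE[\one_ZG_{i,k}]\ge\frac{w\lambda}2\Bigl((1-o(1))p-\frac K{20\sqrt\lambda}\Bigr).
\end{equation}

\textbf{Step 4: an upper bound for the number of active cells.}
Fix $i$ and $k$, and call the $(i,k)$-free blocks simply \emph{free}. Reveal all variables except the tails of the passing blocks of colour $i$. This determines which of these blocks satisfy (c), and the outcome of $\mc T_S$ for those that do. So it determines the free blocks and $N_{i,k}$. Reveal also the tails of the blocks that are not free. The free tails remain uniformly random; let $f$ be the resulting polynomial in their variables.

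Call a monomial \emph{long} if it meets more than $k+1$ free tails. By (c), all variables queried by the tree of a free block have been fixed. So \eqref{eq:degree} shows that a long monomial of $f$ has fewer than $t$ variables in each free tail. Also by (c), the graph has no edge between distinct free blocks. It follows from $(*)$ that every long monomial of $f$ has degree less than $2t$.

Put $m_0=\lceil\lambda\sqrt q\rceil$. While long monomials remain, take an inclusion-maximal disjoint family among the long monomials of largest degree. Its members are maximal monomials of the current polynomial. If there are at least $m_0$ of them, stop. Otherwise reveal all tails that they meet, which lowers the largest degree of a long monomial. At most $4t^2m_0$ tails are revealed in total. We split $\EE[\one_ZG_{i,k}]$ into three contributions.

\begin{itemize}
\item At a leaf with $m_0$ disjoint long maximal monomials, Corollary~\ref{cor:crude} gives $\PP[Z\mid\text{leaf}]=O(d2^t/\sqrt{m_0})\le q^{-1/4+o(1)}p$. By \eqref{eq:N}, these leaves contribute at most $2^kw\lambda\,q^{-1/4+o(1)}p$.

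\item At the other leaves, the pairs $(S,\sigma)$ whose tails were revealed in this last process contribute at most $2^k\cdot4t^2m_0\,p\le2^kw\lambda\,q^{-2/5+o(1)}p$ in total.

\item At these other leaves, the restricted polynomial has degree at most $k+1$ when each unrevealed tail is treated as one coordinate, taking $w$ values. The $G'\le N_{i,k}$ remaining active pairs give distinct changes of a single tail that make the polynomial nonzero. Its sensitivity is therefore at least $G'/w$. Theorem~\ref{thm:tail} gives
\[
\EE[\one_ZG'\mid\text{leaf}]=O\bigl((k+1)\sqrt{wN_{i,k}}\bigr).
\]
By Jensen's inequality and \eqref{eq:N}, the total contribution is $O((k+1)2^{k/2}w\sqrt\lambda)$.
\end{itemize}
Multiply by $2^{-k}$, and sum over $i\in[L]$ and $k<t$. Since $L$ is an absolute constant and $\sum_k(k+1)2^{-k/2}$ converges,
\[
\sum_{i,k}2^{-k}\,\EE[\one_ZG_{i,k}]\le w\lambda\bigl(O(\lambda^{-1/2})+o(p)\bigr).
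\]
Comparing with \eqref{eq:lower} gives $(1-o(1))p\sqrt\lambda\le O(1)+K/20$, which proves the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $d$ be large, and let $F_0$ have degree $d$, with $r_0=r(F_0)$ and $p_0=\PP[F_0=0]\ge2\sqrt{q/r_0}$. Choose $r_0$ disjoint monomials of degree $d$, and apply Lemma~\ref{lem:local} with $r_0$ in place of $r$. Some number $r\ge r_0/2$ of the chosen monomials are untouched. Fix all variables outside them, again without decreasing the vanishing probability. Property $(*)$ is preserved, and the resulting polynomial vanishes with probability $p\ge p_0\ge\sqrt{q/r}$. By Proposition~\ref{prop:main},
\[
p_0\sqrt{r_0/q}\le\sqrt2\,p\sqrt{r/q}\le O(1)+K/2.
\]
Taking the supremum over $F_0$ gives $K\le O(1)+K/2$. Since $K$ is finite, $K=O(1)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:robust}}]
We use induction on $d$, as in \cite[Theorem 1.4]{G}. Write $s=s(F)$. If $r(F)\ge s/(2d)$, apply Theorem~\ref{thm:main}. Otherwise, reveal the fewer than $s/2$ variables in a largest family of disjoint monomials of degree $d$. Each resulting polynomial $F'$ is either a nonzero constant, or has degree between $1$ and $d-1$ and satisfies $s(F')\ge s/2$. In the latter case the induction hypothesis bounds its vanishing probability by $C\sqrt{2d}\,2^{(d-1)/2}/\sqrt{s/2}$, as required.
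\end{proof}

\begin{thebibliography}{99}

\bibitem{Broder} A.~Z. Broder, \emph{On the resemblance and containment of documents}, Compression and Complexity of Sequences, IEEE, 1997, 21--29.

\bibitem{CSTVZ} F. Chang, J. Slote, C.-K. Tseng, A. Volberg, and H. Zhang, \emph{The estimates for Boolean surface area of polynomial threshold functions}, arXiv:2604.08095, 2026.

\bibitem{CTV} K.~P. Costello, T. Tao, and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006), 395--413.

\bibitem{Erdos} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{FT} J. Friedman and J.-P. Tillich, \emph{Generalized Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math. 19 (2005), 700--718.

\bibitem{G} A. Grebennikov, \emph{Optimal bound for the polynomial Littlewood--Offord problem}, arXiv:2610.08708, 2026.

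\bibitem{KS} M. Kwan and L. Sauermann, \emph{Resolution of the quadratic Littlewood--Offord problem}, Compos. Math. 161 (2025), 3089--3139.

\bibitem{LO} J.~E. Littlewood and A.~C. Offord, \emph{On the number of real roots of a random algebraic equation. III}, Rec. Math. [Mat. Sbornik] N.S. 12 (1943), 277--286.

\bibitem{MNV} R. Meka, O. Nguyen, and V. Vu, \emph{Anti-concentration for polynomials of independent random variables}, Theory Comput. 12 (2016), no.~11, 1--17.

\bibitem{NS} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for codes via a covering argument}, Discrete Comput. Geom. 41 (2009), 199--207.

\bibitem{ODonnell} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{OpenAI} OpenAI, \emph{Average sensitivity of polynomial threshold functions}, preprint, github.com/openai/math, 2026.

\bibitem{RV} A. Razborov and E. Viola, \emph{Real advantage}, ACM Trans. Comput. Theory 5 (2013), Art.~17.

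\bibitem{Smolensky} R. Smolensky, \emph{On representations by low-degree polynomials}, Proc. 34th FOCS, 1993, 130--138.

\bibitem{TV} C.-K. Tseng and A. Volberg, \emph{Small moments of the sensitivity of polynomial threshold functions}, arXiv:2606.16004, 2026.

\end{thebibliography}

\end{document}
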